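\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\heading}[1]{\medskip\centerline{\itshape #1}\nopagebreak\smallskip}

\title{A COMMUTATOR PROOF OF THE FUNCTIONAL EQUATION CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Functional Equation Conjecture of Hicks concerns a Catalan family of
polynomials that enumerate Parking Functions with prescribed diagonal cars.
Garsia, Hicks and Xin proved it in 2018 by a lexicographic induction over the
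family, based on two recursions and a separate analysis of the base cases.
We give a short, self-contained proof that treats one polynomial at a time.
Its coefficients are realized as products $\xi_r\xi_s$ of iterated commutators
in an algebra of $q$-commuting variables. The first of the required identities
is $\xi_0\xi_1=q\,\xi_1\xi_0$, and a single conjugation produces all the others
from it.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $[a]_q=(1-q^a)/(1-q)$, and $\chi(\cdot)$ is $1$ or $0$ according as
its argument is true or false.

A Parking Function of size $n$ is a row of distinct cars $c_1,\ldots,c_n$ from
$\{1,\ldots,n\}$, with car $c_i$ assigned to a diagonal $d_i\ge0$. We require
$d_1=0$ and $d_{i+1}\le d_i+1$, with $c_{i+1}>c_i$ in case of equality. Its
$dinv$ counts the pairs $i<j$ with $d_i=d_j$ and $c_i<c_j$, or with $d_i=d_j+1$
and $c_i>c_j$. Cutting the row before each car of diagonal $0$ breaks it into
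\emph{blocks}, whose lengths form its \emph{composition}.

The Compositional Shuffle Conjecture of Haglund, Morse and Zabrocki \cite{HMZ},
proved by Carlsson and Mellit \cite{CM}, enumerates the Parking Functions of a
given composition by means of operators $C_a$ which satisfy
\begin{equation}\label{C}
q\,(C_bC_a+C_{a-1}C_{b+1})=C_aC_b+C_{b+1}C_{a-1}.
\end{equation}
Garsia and Hicks observed that the corresponding relation between enumerators
persists when the set of cars in each diagonal is fixed in advance. Hicks
\cite{H12,H13} reduced this observation to a conjecture on the following
polynomials.

\begin{definition}
Let $k\ge1$ and put $w_0=1$. A sequence of integers $W=(w_1,\ldots,w_{k-1})$ is a
\emph{legal schedule} if $1\le w_j\le w_{j-1}+1$ for $1\le j\le k-1$. The
polynomials $P_W$ in $x_{-1},x_0,\ldots,x_{k-1}$ are determined by
$P_\emptyset=qx_{-1}+x_0$ and, whenever $W,w$ is legal,
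\begin{equation}\label{rec}
P_{W,w}=\frac{x_k-q^w}{1-q}\,P_W+\frac{1-x_k}{1-q}\,
\Big(P_W\big|_{x_{k-i}\to qx_{k-i},\ 1\le i\le w}\Big).
\end{equation}
Replacing every $x_i$ by $x$ turns $P_W$ into a polynomial
$Q_W(x;q)=\sum_{r=1}^kA_r\,x^r$, with $A_r=A_r(q)$.
\end{definition}

The conjecture has two forms, both proved by Garsia, Hicks and Xin \cite{GHX}.

\begin{main}\label{I}
For every legal schedule $W=(w_1,\ldots,w_{k-1})$,
\begin{equation}\label{coef}
q\,(A_{p+1}+A_{k+1-p})=A_p+A_{k-p}\qquad(1\le p\le k-1).
\end{equation}
\end{main}

\begin{main}[The Functional Equation]\label{II}
For every legal schedule $W=(w_1,\ldots,w_{k-1})$,
\begin{equation}\label{FE}
\begin{aligned}
(1-q/x)\,Q_W(x;q)+x^k(1-qx)\,Q_W(1/x;q)&=(1+x^k)(A_k-qA_1)\\
&=(1+x^k)(1-q^2)\prod_{j=1}^{k-1}[w_j]_q .
\end{aligned}
\end{equation}
\end{main}

These statements are equivalent. With $A_0=A_{k+1}=0$, the left side of
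\eqref{FE} is
\[
\sum_{p=0}^k\,(A_p+A_{k-p}-qA_{p+1}-qA_{k+1-p})\,x^p .
\]
The coefficients of $x^0$ and $x^k$ are both $A_k-qA_1$, so the first equality in
\eqref{FE} is the same as \eqref{coef}. At $x=1$ it gives
$A_k-qA_1=(1-q)\,Q_W(1;q)$. Setting all the variables equal to $1$ in \eqref{rec}
shows that $Q_W(1;q)=(1+q)\prod_j[w_j]_q$, and the second equality follows. (In
\cite[1.10]{GHX} the range in \eqref{coef} is printed as running from $0$ to $k$.
The end values must be omitted, as they are in \cite[4.23]{GHX}.)

The proof in \cite{GHX}, the only one known to us, is an induction on schedules.
It rests on a complementation identity, on special arguments for schedules
containing a $1$ and for $(2,\ldots,2)$, and on two recursions that are verified
case by case on Bar Diagrams. We will use none of these. Instead we fix $W$ and
construct elements of an algebra that obey a relation of the form \eqref{C}.

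We begin by writing out $P_W$. Let $I=\{-1,0,\ldots,k-1\}$. We say that $j\ge0$
\emph{acts on} $i$ if $j-w_j\le i<j$. In particular $0$ acts on $-1$. Since $W$ is
legal, $j-w_j$ increases weakly with $j$. Hence
\begin{equation}\label{int}
\text{if $i<j<l$ and $l$ acts on $i$, then $l$ acts on $j$ and $j$ acts on $i$.}
\end{equation}
For $S\subseteq I$ let $a_j(S)$ be the number of elements of $S$ on which $j$
acts, and let $S_+$ be the set of positive elements of $S$. Call $-1$ and $0$ the
\emph{roots}, and call $S$ \emph{rooted} if it contains exactly one root. The
next formula is \cite[Theorem 1.2]{GHX}; we include its proof.

\begin{proposition}\label{explicit}
With $T$ denoting $I\setminus S$, we have
\begin{equation}\label{A}
P_W=\sum_{S\ \mathrm{rooted}}q^{\chi(-1\in S)}
\prod_{j\in S_+}[a_j(S)]_q\prod_{j\in T_+}q^{a_j(S)}[a_j(T)]_q\ \prod_{i\in S}x_i .
\end{equation}
\end{proposition}

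\begin{proof}
This holds for $W=\emptyset$. If a monomial of $P_W$ contains exactly $a$ of the
variables $x_{k-w},\ldots,x_{k-1}$, then \eqref{rec} multiplies it by
\[
\frac{x_k-q^w+q^a(1-x_k)}{1-q}=[a]_q\,x_k+q^a[w-a]_q .
\]
The two terms correspond to placing $k$ in $S$ and in $T$.
\end{proof}

Our basic tool is the $\Q(q)$-algebra $\U$ with basis $\{u_S\}_{S\subseteq I}$ and
product
\begin{equation}\label{prod}
u_Su_T=\begin{cases}q^{c(S,T)}\,u_{S\cup T}&\text{if }S\cap T=\emptyset,\\
0&\text{otherwise,}\end{cases}
\end{equation}
where $c(S,T)$ counts the pairs $(i,j)\in S\times T$ such that $j$ acts on $i$.
The product is associative because $c$ is additive in each argument, and
$u_\emptyset=1$. Write $u_j=u_{\{j\}}$. Then $u_jFu_j=0$ for all $F\in\U$, and for
$i<j$
\[
u_iu_j=q\,u_ju_i\quad\text{if $j$ acts on $i$},\qquad\qquad
u_iu_j=u_ju_i\quad\text{otherwise}.
\]

\begin{remark}
Property \eqref{int} says that the action defines a natural unit interval graph.
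Algebras like $\U$ are familiar from work on chromatic quasisymmetric functions
of such graphs \cite{GP,Hw,BEPS,OAI}. The double commutator relation in the proof
of Proposition~\ref{linear}, and the commutation it implies in
Proposition~\ref{shift}, belong to the theory of noncommutative symmetric
functions of Fomin and Greene \cite{FG,BF}. Comparing a conjugate of a boundary
generator with a commutator is a device used by Fendley \cite{F}. Finally,
\eqref{drin} below has the form of a relation of Drinfeld \cite{D} for quantum
affine $\mathfrak{sl}_2$, where it is standard to obtain such relations from the
lowest one by shifting indices. Our contribution is to locate the coefficients
of $Q_W$ in this setting and to deduce the Functional Equation there. No result
of these papers is assumed.
\end{remark}

Section 2 establishes four identities in $\U$, and Section 3 deduces
Theorems~\ref{I} and~\ref{II} from them. Section 4, which is not needed for the
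proof, applies the same argument to compositions with any number of parts.

\section{Auxiliary results}

For $F\in\U$ and $1\le j\le k-1$ put $D_jF=u_jF-Fu_j$. By \eqref{prod},
\begin{equation}\label{D}
D_ju_S=(1-q^{a_j(S)})\,u_{S\cup\{j\}}\qquad
\text{if all elements of $S$ are less than $j$.}
\end{equation}
The elements we shall study are
\[
\xi_0=u_{-1}+u_0,\qquad \xi_r=L^r\xi_0,\qquad\text{where }L=D_1+\cdots+D_{k-1}.
\]
Each $\xi_r$ is a combination of the $u_S$ with $|S|=r+1$, so only finitely many
are nonzero.

\heading{The shift identity}

Let $t$ be a central indeterminate. We have $(1-tu_j)(1+tu_j)=1$ and
\[
(1-tu_j)\,F\,(1+tu_j)=F-tD_jF .
\]
Thus $1-tD_j$ is an algebra automorphism of $\U[t]$, with inverse $1+tD_j$. For
$1\le m\le k$ define the automorphisms
\[
\Theta_m=(1-tD_m)(1-tD_{m+1})\cdots(1-tD_{k-1}),\qquad \Theta=\Theta_1,
\]
where $\Theta_k$ is the identity.

\begin{proposition}\label{linear}
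If $i<m$, then $\Theta_mu_i=u_i-t\,(D_m+\cdots+D_{k-1})\,u_i$.
\end{proposition}

\begin{proof}
In the expansion of $\Theta_m$, every term of degree at least two in $t$ ends with
some $D_jD_l$, where $m\le j<l$. So it suffices to show that $D_jD_lu_i=0$ for
$i<j<l$. If $l$ does not act on $i$, then already $D_lu_i=0$. Otherwise
$D_lu_i=(1-q)u_lu_i$, and \eqref{int} gives
\[
(u_lu_i)\,u_j=q\,u_lu_ju_i=u_j\,(u_lu_i).\qedhere
\]
\end{proof}

\begin{proposition}\label{shift}
For all $r\ge0$ we have $\Theta\,\xi_r=\xi_r-t\,\xi_{r+1}$.
\end{proposition}

\begin{proof}
The case $r=0$ follows from Proposition~\ref{linear}, so we need only show that
$\Theta$ commutes with $L$. Put $v_m=u_m+\cdots+u_{k-1}$. Since $LF=v_1F-Fv_1$ and
$\Theta$ is an automorphism, it is enough that $\Theta v_1=v_1$.

We prove $\Theta_mv_m=v_m$ by downward induction from $v_k=0$. By
Proposition~\ref{linear},
\[
\Theta_{m+1}u_m=u_m-t\,(v_{m+1}u_m-u_mv_{m+1})=u_m+tD_mv_m .
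\]
Adding $\Theta_{m+1}v_{m+1}=v_{m+1}$ gives $\Theta_{m+1}v_m=(1+tD_m)v_m$. Now apply
$1-tD_m$ to both sides.
\end{proof}

\heading{The coefficients of $Q_W$ as products}

\begin{proposition}\label{dict}
If $r,s\ge0$ and $r+s=k-1$, then $\xi_r\xi_s=(1-q)^{k-1}A_{r+1}\,u_I$.
\end{proposition}

\begin{proof}
By Proposition~\ref{shift}, the sum $\Theta\big(\sum_rt^r\xi_r\big)$ telescopes to
$\xi_0$. Therefore
\[
\sum_{r\ge0}t^r\xi_r=\Theta^{-1}\xi_0=(1+tD_{k-1})\cdots(1+tD_1)\,\xi_0 .
\]
Here the operators are applied in increasing order of their indices, so \eqref{D}
gives
\begin{equation}\label{xi}
\xi_r=\sum_{\substack{S\ \mathrm{rooted}\\ |S|=r+1}}\
\prod_{j\in S_+}(1-q^{a_j(S)})\ u_S .
\end{equation}
Since $(r+1)+(s+1)=|I|$, the only products $u_Su_T$ that survive in $\xi_r\xi_s$
are those with $T=I\setminus S$. For these,
$c(S,T)=\chi(-1\in S)+\sum_{j\in T_+}a_j(S)$ and $|S_+|+|T_+|=k-1$. Hence the pair
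$(S,T)$ contributes $(1-q)^{k-1}u_I$ times the coefficient of $\prod_{i\in S}x_i$ in
\eqref{A}. These coefficients, for $|S|=r+1$, add up to $A_{r+1}$.
\end{proof}

\heading{The first relation}

\begin{proposition}\label{first}
We have $\xi_0\xi_1=q\,\xi_1\xi_0$.
\end{proposition}

\begin{proof}
Fix $j\ge1$ and write $\xi_0=\alpha+\beta$, where $\beta$ is the sum of the $u_i$
over the roots $i$ on which $j$ acts. Then $\alpha u_j=u_j\alpha$ and
$\beta u_j=qu_j\beta$, so $D_j\xi_0=(1-q)u_j\beta$. By \eqref{int}, any root
occurring in $\beta$ is larger than any root occurring in $\alpha$. It therefore
acts on that root, and $\alpha\beta=q\beta\alpha$. Thus
\[
\xi_0\,(u_j\beta)=u_j(\alpha+q\beta)\beta=q\,(u_j\beta)\,\xi_0 .
\]
Multiply by $1-q$ and sum over $j$.
\end{proof}

\section{Proof of the Functional Equation}

It remains to propagate the first relation by means of the shift identity.

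\begin{theorem}\label{relations}
For all $r,s\ge0$,
\begin{equation}\label{drin}
q\,(\xi_{r+1}\xi_s+\xi_{s+1}\xi_r)=\xi_r\xi_{s+1}+\xi_s\xi_{r+1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Phi:\Q(q)[y,z]\to\U$ be the linear map with $\Phi(y^rz^s)=\xi_r\xi_s$. Since
$\Theta$ is multiplicative, Proposition~\ref{shift} gives
$\Theta(\xi_r\xi_s)=(\xi_r-t\xi_{r+1})(\xi_s-t\xi_{s+1})$. So for every polynomial $f$,
\[
\Theta\,\Phi(f)=\Phi(f)-t\,\Phi\big((y+z)f\big)+t^2\,\Phi(yzf).
\]
If $\Phi(f)=0$, each coefficient on the right must vanish. Hence the kernel of
$\Phi$ is stable under multiplication by $y+z$ and by $yz$, and therefore by every
symmetric polynomial in $y,z$. By Proposition~\ref{first} the kernel contains
$z-qy$. Consequently it contains $(z-qy)(y^rz^s+y^sz^r)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{I} and \ref{II}]
Given $1\le p\le k-1$, take $r=p-1$ and $s=k-1-p$ in \eqref{drin}. In each of the
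four products the two indices add up to $k-1$, so Proposition~\ref{dict} applies.
Comparing coefficients of $u_I$ and cancelling $(1-q)^{k-1}$, we obtain
\[
q\,(A_{p+1}+A_{k+1-p})=A_p+A_{k-p}.
\]
This is Theorem~\ref{I}, and we saw in the Introduction that Theorem~\ref{II}
follows from it.
\end{proof}

\section{From commutators to Parking Functions: a consequence and two problems}

Let $\sigma\in S_n$ have a last increasing run of length $m$. Consider the Parking
Functions whose diagonals $0,1,2,\ldots$ carry the runs of $\sigma$, taken from last
to first. For a composition $(p_1,\ldots,p_m)$ of $n$, let
$\Pi_\sigma(p_1,\ldots,p_m)$ be the sum of $q^{dinv}$ over those having this
composition. The schedule polynomials arise from the case $m=2$. In
\cite[Section 4]{GHX} the relation for general $m$, refined by Gessel
fundamentals, is derived from that case by transferring a bijection. For the
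$dinv$ enumerators it can be read directly from \eqref{drin}.

\begin{theorem}
If $(\gamma,a,b,\delta)$ is a composition of $n$ with $m$ parts and $a\ge2$, then
\[
q\,\big(\Pi_\sigma(\gamma,b,a,\delta)+\Pi_\sigma(\gamma,a-1,b+1,\delta)\big)
=\Pi_\sigma(\gamma,a,b,\delta)+\Pi_\sigma(\gamma,b+1,a-1,\delta).
\]
\end{theorem}

\begin{proof}
Index the cars of $\sigma$ from right to left by $I=\{1-m,\ldots,n-m\}$, and call the
$m$ indices $\le0$ roots. Let a car act on the larger cars of its own run and on
the smaller cars of the next run. Then \eqref{int} holds, and each root acts on all
roots of smaller index. Nothing else was used to prove \eqref{xi} and
\eqref{drin}. So both remain valid, with $k-1=n-m$ and $\xi_0=u_{1-m}+\cdots+u_0$.

We now use the insertion algorithm of Haglund and Loehr \cite{HL}, in the form
described in \cite[Section 4]{GHX}. Each of our Parking Functions is obtained
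exactly once by ordering the roots arbitrarily and then inserting the cars of
index $1,2,\ldots$ in turn, each immediately to the right of a car on which it
acts. The $dinv$ is the number of pairs in which a car acts on a car to its right.
Hence the Parking Functions whose blocks, from left to right, are the rooted sets
$S_1,\ldots,S_m$ contribute
\[
q^{\sum_{g<h}c(S_h,S_g)}\ \prod_{g=1}^m\ \prod_{j\in(S_g)_+}[a_j(S_g)]_q .
\]
The power of $q$ accounts for pairs in different blocks, and $[a_j(S_g)]_q$ for the
positions available to $j$ within its block. Comparing with \eqref{prod} and
\eqref{xi}, we find
\[
\xi_{p_m-1}\cdots\xi_{p_2-1}\,\xi_{p_1-1}=(1-q)^{n-m}\,\Pi_\sigma(p_1,\ldots,p_m)\,u_I .
\]
Now apply \eqref{drin}, with $r=b-1$ and $s=a-2$, to two adjacent factors.
\end{proof}

We close with two matters that our argument does not settle. First, it involves
cancellation, and it does not exhibit a bijection proving \eqref{coef}. Second,
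Conjecture IV of \cite{GHX} predicts, among other things, that $qA_{k+1-r}-A_{k-r}$
is unimodal with nonnegative coefficients for $1\le r<k/2$. By
Proposition~\ref{dict}, this is a statement about the single element
$q\,\xi_{k-r}\xi_{r-1}-\xi_{k-r-1}\xi_r$ of $\U$. It would be interesting to explain
its positivity in these terms.

\end{document}
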